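\documentclass[12pt,twoside,leqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\BS}{\mathcal{B}}
\newcommand{\ed}{\,\text{---}\,}
\DeclareMathOperator{\Pic}{Pic}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Two trees on the K3 surface of Bhabha scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Festi and van Straten on the Picard
lattice of the K3 surface that occurs in Bhabha scattering at two loops.
Twenty rational curves, all visible in the original equation, form two
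disjoint trees, and the lattice can be read off from these trees. The proof
needs no computer, no elliptic fibration and no discriminant forms. The same
method gives the generic and the other special members of the
Ap\'ery--Fermi pencil.
\end{abstract}
\maketitle

\section*{Introduction}
Among the two-loop integrals for the Bhabha process $e^++e^-\to e^++e^-$
studied by J.~Henn and V.~Smirnov \cite{hennsmirnov}, there is one whose
differential equation contains a square root of a rational function in two
variables. The wish to remove this root by a change of variables led Henn to
ask whether the surface
\[ B\colon\quad 1-(x^2y^2+y^2z^2+z^2x^2)+2x^2y^2z^2=0 \]
is rational. D.~Festi and D.~van Straten \cite{FvS} showed that it is not,
and obtained the following much more precise result.

\vskip 10pt
\centerline{\bf Theorem}
\vskip 10pt
{\em There is a K3 surface birational to $B$. It has Picard number $20$ and
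geometric Picard lattice
\[ U\oplus E_8(-1)^2\oplus\langle-4\rangle\oplus\langle-2\rangle. \]}

Their proof transforms $B$ into a double sextic, resolves singularities of
types $A_5$, $A_3$ and $A_1$, runs by computer through the possible
intersection matrices of a set of divisors, and identifies the lattice by a
theorem of Nikulin.

Here we leave the equation as it is and take the closure of $B$ in
$(\P^1)^3$. This surface has only nodes, and it contains the twelve edges of
the cube with vertices $(\pm1,\pm1,\pm1)$. Ten of the nodes, eight of the
edges and two hyperbolas give twenty curves whose dual graph consists of two
trees with three arms each. The determinant is $8$ up to sign, and removing
two leaves gives $U\oplus E_8(-1)^2$. All that is left is to reduce a binary
quadratic form of determinant $8$.

This argument occupies Sections~\ref{s:pencil}--\ref{s:pic}. In
Sections~\ref{s:special} and~\ref{s:generic} we recover the other Picard
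lattices computed in \cite{FvS}. The cube goes back to C.~Peters and
J.~Stienstra \cite{petersstienstra}, and I.~Shimada \cite{shimada} has used a
subdiagram of their configuration to split off $U\oplus E_8(-1)^2$ on the
generic member of the pencil. What we add is a choice of curves for which
the rank, the determinant and the splitting are all evident at once.
Section~\ref{s:apery} says more about earlier work.

We work over $\C$ and use only basic facts on projective K3 surfaces
\cite[Chapters 1, 2 and 17]{huybrechts}: the Picard lattice is even, of
signature $(1,\rho-1)$ with $\rho\le20$; it is unchanged by an extension of
algebraically closed ground fields; and a smooth rational curve has
self-intersection $-2$.

\section{The pencil and its singularities}\label{s:pencil}
The function $g(t)=1/(1-t^2)$ on $\P^1$ has simple poles at $\pm1$. Its only
critical points are $0$ and $\infty$. Both are non-degenerate, and
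\[ g(0)=1,\qquad g(\infty)=0,\qquad g(t)+g(1/t)=1. \]
For $s\in\C$ consider the equation
\begin{equation}\label{eq:g}
g(x)+g(y)+g(z)=2-s,
\end{equation}
which is the pencil of \cite{FvS}, written in the coordinates of $B$. With
$\alpha=1-x^2$, $\beta=1-y^2$, $\gamma=1-z^2$ it becomes
\begin{equation}\label{eq:abc}
\alpha\beta+\beta\gamma+\gamma\alpha-(2-s)\alpha\beta\gamma=0.
\end{equation}
For $s=0$ this is the equation of $B$. Let $\BS_s\subset(\P^1)^3$ be the
divisor of tridegree $(2,2,2)$ defined by \eqref{eq:abc}. We call the eight
points $(\pm1,\pm1,\pm1)$ the {\em vertices}, and the twelve projective lines
on which two coordinates are fixed in $\{\pm1\}$ the {\em edges}. They all
lie on $\BS_s$.

\begin{proposition}\label{p:K3}
The singular points of $\BS_s$ are the vertices and those points of
$\{0,\infty\}^3$ that have exactly $2-s$ coordinates equal to $0$. They are
nodes, and blowing them up gives a K3 surface $S_s$.
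\end{proposition}
\begin{proof}
On $\alpha=0$ the equation reduces to $\beta\gamma=0$. So by symmetry every
point of $\BS_s$ with a coordinate $\pm1$ lies on an edge. At a vertex,
$\alpha,\beta,\gamma$ are local coordinates and \eqref{eq:abc} has a
non-degenerate quadratic part. At any other point of an edge, say with
$\alpha=\beta=0$, the equation reads
$\alpha+\beta+(g(z)-2+s)\alpha\beta=0$, so the surface is smooth there. Away
from the edges we may use \eqref{eq:g}. A point is then singular exactly when
$x,y,z$ are all critical points of $g$, and it is a node because these are
non-degenerate.

The divisor $\BS_s$ is ample and has isolated singularities. Hence it is
connected and normal, and so irreducible. Its canonical sheaf is trivial by
adjunction, and $H^1(\mathcal O_{\BS_s})=0$ because $H^1(\mathcal O)$ and
$H^2(\mathcal O(-2,-2,-2))$ vanish on $(\P^1)^3$. Both properties survive the
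blow-up of nodes.
\end{proof}

In particular $B$ is birational to the K3 surface $S_0$.

\section{Some divisors and their intersection numbers}\label{s:div}
We use the following smooth rational curves on $S_s$, giving a curve on
$\BS_s$ and its strict transform the same name:
\begin{itemize}
\item the exceptional curves $V_{\pm\pm\pm}$ over the vertices;
\item the edges $L$, with a star marking the free coordinate, so that for
instance $L_{*+-}$ is the line $y=1$, $z=-1$;
\item for each solution $\xi$ of $g(\xi)=1-s$, the hyperbolas
\[ C_\xi=\{(\xi,t,1/t): t\in\P^1\},\qquad D_\xi=\{(1/t,t,\xi): t\in\P^1\}, \]
which lie on $\BS_s$ because $g(t)+g(1/t)=1$;
\item for $s=0$, the exceptional curves $N_x,N_y,N_z$ over the remaining
nodes $(\infty,0,0)$, $(0,\infty,0)$, $(0,0,\infty)$.
\end{itemize}
Note that $\xi=0$ when $s=0$.

\begin{lemma}\label{l:int}
Two distinct curves of this list have intersection number $1$ in the
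following cases, and are disjoint otherwise:
\begin{enumerate}
\item an edge and the curve $V$ over one of its two vertices;
\item $C_\xi$ and one of $L_{*++}$, $L_{*--}$;
\item $D_\xi$ and one of $L_{++*}$, $L_{--*}$;
\item for $s=0$, the pairs $(C_0,N_y)$, $(C_0,N_z)$, $(D_0,N_x)$, $(D_0,N_y)$;
\item for $s\ne0,1$, the pairs $(C_\xi,D_\xi)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Whenever two of the edges and hyperbolas meet on $\BS_s$, some coordinate is
constant on one and parametrises the other, so their tangents differ. At a
smooth point of $\BS_s$ they therefore meet transversally. At a node the
blow-up separates them, and any smooth curve through a node meets the
exceptional curve once. So we only have to list incidences on $\BS_s$.

Edges meet each other only in vertices, and contain no other nodes. As
$\xi\neq\pm1$, a hyperbola meets the edges only for $t=\pm1$, which gives (2)
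and (3). It can pass through a node only for $t=0,\infty$, which gives (4).
Finally, hyperbolas with different values of $\xi$ are disjoint, while
$C_\xi\cap D_\xi$ is the point $(\xi,1/\xi,\xi)$. This point is a node
exactly when $\xi\in\{0,\infty\}$, that is, when $s\in\{0,1\}$.
\end{proof}

Let $T_{p,q,r}$ be the tree made of a central point and three arms with
$p-1$, $q-1$ and $r-1$ further points. Thus $T_{2,3,5}$ is the Dynkin diagram
$E_8$.

The four edges and four curves $V$ of a face of the cube form a cycle of
length eight. From the face $z=-1$ we omit $L_{*--}$, and we add the edge
$L_{-+*}$:
\[
\begin{array}{r@{}c@{}l}
 & L_{-+*} & \\
 & | & \\
\Gamma\colon\quad V_{---}\ed L_{-*-}\ed & V_{-+-} &
\ed L_{*+-}\ed V_{++-}\ed L_{+*-}\ed V_{+--}.
\end{array}
\]
From the face $z=1$ we omit $V_{-++}$, the other end of the added edge:
\[
A\colon\quad L_{*++}\ed V_{+++}\ed L_{+*+}\ed V_{+-+}\ed L_{*-+}\ed
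V_{--+}\ed L_{-*+}.
\]
So $\Gamma$ is a $T_{2,3,5}$, and it is disjoint from the chain $A$. Of the
four edges that meet a hyperbola, only $L_{*++}$ has been used. Together with
Lemma~\ref{l:int}(4), this proves the following.

\begin{proposition}\label{p:trees}
On $S_0$, the eight curves of $\Gamma$ and the twelve curves
\[
\begin{array}{r@{}c@{}l}
 & N_z & \\
 & | & \\
N_x\ed D_0\ed N_y\ed & C_0 &
\ed\underbrace{L_{*++}\ed\cdots\ed L_{-*+}}_{A}
\end{array}
\]
have dual graph $T_{2,3,5}\sqcup T_{2,4,8}$. \qed
\end{proposition}

\section{The geometric Picard lattice of $S_0$}\label{s:pic}
We also write $T_{p,q,r}$ for the lattice with one basis vector of square
$-2$ for each point of the tree, two of them having product $1$ if they are
adjacent and $0$ if not. The next lemma is classical.

\begin{lemma}\label{l:T}
We have $|\det T_{p,q,r}|=|pqr-pq-qr-rp|$. Moreover
$T_{2,3,7}\cong U\oplus E_8(-1)$.
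\end{lemma}
\begin{proof}
Change the sign of the Gram matrix. The block of an arm with $p-1$ points
then has determinant $p$, and the first diagonal entry of its inverse is
$(p-1)/p$. Eliminating the three arms gives the determinant
\[ pqr\Bigl(2-\frac{p-1}{p}-\frac{q-1}{q}-\frac{r-1}{r}\Bigr)=pq+qr+rp-pqr. \]
A unimodular sublattice is always an orthogonal summand. So $T_{2,3,7}$ is the
sum of $T_{2,3,5}=E_8(-1)$ and an even binary lattice of determinant $-1$.
The quadratic form of the latter factors over $\Q$, so there is a primitive
vector $e$ with $e^2=0$. Choose $f$ with $e\cdot f=1$. Then $e$ and
$f-\frac12(f^2)e$ are a standard basis of $U$.
\end{proof}

\begin{proof}[Proof of the Theorem]
By Lemma~\ref{l:T}, the intersection matrix of the twenty curves of
Proposition~\ref{p:trees} has determinant $64-8-32-16=8$, up to sign. So
$S_0$ has Picard number $20$, and the curves span a sublattice of some finite
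index $n$ in $\Pic S_0$.

Without $N_x$ and $L_{-*+}$ the graph is $T_{2,3,5}\sqcup T_{2,3,7}$. These
eighteen curves span the unimodular lattice $U\oplus E_8(-1)^2$, hence
\[ \Pic S_0\cong U\oplus E_8(-1)^2\oplus K, \]
where $K$ is even and negative definite, of rank $2$ and determinant $8/n^2$.
In a reduced basis, $K$ has Gram matrix
\[ -\begin{pmatrix}2a&b\\ b&2c\end{pmatrix},\qquad |b|\le a\le c. \]
From $3a^2\le 4ac-b^2\le 8$ we get $a=1$. Then $4c-b^2\in\{2,8\}$ with
$|b|\le1$ forces $b=0$ and $c=2$. Thus
$K\cong\langle-4\rangle\oplus\langle-2\rangle$.
\end{proof}

\begin{remark}
The proof gives $n=1$. So the twenty curves, which are all defined over $\Q$,
are a basis of $\Pic S_0$. The transcendental lattice is even and positive
definite, of rank $2$ and determinant $8$, so the same reduction identifies it
with $\langle2\rangle\oplus\langle4\rangle$.
\end{remark}

\section{The other special fibres}\label{s:special}
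For $s\neq0,1$ the equation $g(\xi)=1-s$ has two distinct solutions $\pm\xi$.
By Lemma~\ref{l:int}, the eleven curves
\[
\begin{array}{r@{}c@{}l}
D_{-\xi}\ed & C_{-\xi} & \\
 & | & \\
D_\xi\ed C_\xi\ed & L_{*++} & \ed V_{+++}\ed\cdots\ed L_{-*+}
\end{array}
\]
consisting of $A$ and the four hyperbolas form a $T_{3,3,7}$ disjoint from
$\Gamma$. This tree has determinant $63-9-21-21=12$ up to sign, and it becomes
$T_{2,3,7}$ when $D_{-\xi}$ is removed. Splitting off the unimodular part as
before, we find that these curves and $\Gamma$ are a basis of a sublattice
\begin{equation}\label{eq:M}
M\cong U\oplus E_8(-1)^2\oplus\langle-12\rangle
\end{equation}
of $\Pic S_s$.

By Proposition~\ref{p:K3}, there are nodes other than the vertices exactly for
$s=-1,0,1,2$.

\subsection{The case $s=-1$}
The extra node is $(0,0,0)$. It lies on no edge and no hyperbola, so
$\Pic S_{-1}$ contains $M\oplus\langle-2\rangle$, with finite index. This index
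is $1$ or $2$. If it were $2$, the complement of $U\oplus E_8(-1)^2$ would be
an even binary lattice of determinant $6$. But $4ac-b^2\not\equiv2\pmod 4$.
Hence
\[ \Pic S_{-1}\cong
U\oplus E_8(-1)^2\oplus\langle-12\rangle\oplus\langle-2\rangle. \]

\subsection{The cases $s=1$ and $s=2$}
Inverting all three coordinates maps $\BS_s$ to $\BS_{1-s}$. So
$S_1\cong S_0$ and $S_2\cong S_{-1}$.

\section{The generic fibre}\label{s:generic}
Let $\overline S$ be the generic member of the pencil, with its nodes blown
up, over an algebraic closure of $\Q(s)$. Its Picard lattice is that of $S_s$
for any transcendental $s\in\C$. We bound the rank by comparing the
determinants of two specialisations, an idea of R.~van Luijk \cite{vanluijk}.
The parity argument at the end of the proof is the one used in \cite{FvS}.

\begin{theorem}\label{t:generic}
We have $\Pic\overline S=M\cong U\oplus E_8(-1)^2\oplus\langle-12\rangle$.
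\end{theorem}
\begin{proof}
We first embed $\Pic\overline S$ in $\Pic S_{s_0}$ for $s_0=0$ and $s_0=-1$.
Put $s=s_0+\tau^2$, with $\tau$ in a small disc, and blow up the eight
constant sections given by the vertices. This resolves the vertices in all
fibres. At each remaining node of the central fibre, the total space has a
local equation $u^2+v^2+w^2=\tau^2$. A small resolution of such a point is
smooth over the disc and induces the minimal resolution of the fibre
\cite{atiyah}. We obtain a smooth proper analytic family with fibres
$S_{s_0+\tau^2}$.

Identify the lattices $H^2(S_{s_0+\tau^2},\Z)$ with each other, and choose
non-zero holomorphic $2$-forms $\omega_\tau$ depending holomorphically on
$\tau$. By the Lefschetz $(1,1)$-theorem, an integral class $d$ is algebraic
on the fibre over $\tau$ exactly when $d\cdot\omega_\tau=0$. If
$d\cdot\omega_0\ne0$, this happens for at most countably many $\tau$. There
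are only countably many classes $d$. So we can choose $\tau$ such that
$s_0+\tau^2$ is transcendental and
$\Pic S_{s_0+\tau^2}\subset\Pic S_{s_0}$.

If $\Pic\overline S$ had rank $20$, it would have finite indices $m$ in
$\Pic S_0$ and $n$ in $\Pic S_{-1}$. Then $8m^2=24n^2$, which is impossible.
So the rank is $19$. By \eqref{eq:M}, the complement of $U\oplus E_8(-1)^2$
in $\Pic\overline S$ has rank one and contains $\langle-12\rangle$. The only
larger integral lattice is $\langle-3\rangle$, which is not even.
\end{proof}

In \cite[Section 5]{FvS} this result is stated for a specific lattice
$\Lambda$ of divisors on a double sextic. To obtain it in that form too, put
$X=x/(x-1)$, $Y=y/(y-1)$, $P=(2X-1)(2Y-1)$ and
\[ G_i=X^2+Y^2-2XY(X+Y)+(s+1-i)P,\qquad i=0,1. \]
Since $g(x)=1-X^2/(2X-1)$, equation \eqref{eq:g} says that $g(z)=-G_1/P$, or
$(zG_1)^2=G_0G_1$. The two projective cubics $G_i=0$ are smooth by Bertini's
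theorem: they cross the line at infinity transversally, and
$\partial_XG_i\ne0$ at the only finite base point $(\frac12,\frac12)$. So the
double plane branched along them has only singularities of type $A_k$. Its
minimal resolution is a K3 surface birational to $\overline S$, hence is
$\overline S$, and $(X,Y)$ defines a morphism
$\phi\colon\overline S\to\P^2$.

The lattice $\Lambda$ is generated by the pullback of a line, the curves
contracted by $\phi$, and one of the two curves that map onto each of eight
lines. These are the line at infinity and
\[ X=\tfrac12,\quad Y=\tfrac12,\quad X+Y=1,\quad
X=s\pm\sqrt{s^2-s},\quad Y=s\pm\sqrt{s^2-s}. \]

\begin{corollary}
We have $\Lambda=\Pic\overline S$.
\end{corollary}
\begin{proof}
Up to contracted curves, the pullback of each of the eight lines is the sum of
the two curves over it. So $\Lambda$ contains every curve that $\phi$ maps
into one of these lines. Take one of the nineteen curves spanning $M$, and
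suppose that it is not mapped into the line at infinity. Then neither $x$ nor
$y$ is identically $1$ on it. Hence it satisfies one of the equations $x=-1$,
$y=-1$, $xy=1$, $g(x)=1-s$. These translate into $X=\frac12$, $Y=\frac12$,
$X+Y=1$ and $X^2-2sX+s=0$. Thus $M\subset\Lambda$, and
Theorem~\ref{t:generic} applies.
\end{proof}

\section{Relation to the Ap\'ery--Fermi family}\label{s:apery}
We have $4g\bigl(\frac{1-t}{1+t}\bigr)=t+\frac1t+2$. So a M\"obius
transformation in each coordinate turns \eqref{eq:g} into the Ap\'ery--Fermi
pencil
\[ x+\frac1x+y+\frac1y+z+\frac1z=2-4s. \]
This identification is due to Festi and van Straten. We have not needed it,
but it connects the Theorem with several other works.

The generic lattice \eqref{eq:M} was found by Peters \cite{peters} and by
Peters and Stienstra \cite{petersstienstra}. Our curves $V$, $L$, $C_\xi$,
$D_\xi$ belong to their configuration of $32$ rational curves, which is
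reviewed in \cite[Section 2.1]{shimada}. There Shimada confirms the rank and
the discriminant by direct computation with the $32$ curves. He then exhibits
two fibres of type $II^*$ and a section, in order to split off
$U\oplus E_8(-1)^2$. We use the same splitting step. The difference is that
our unimodular diagram lies inside a forest of full rank, so that the rank and
the determinant require only the formula of Lemma~\ref{l:T}.

The surface $S_0$ is the surface $Y_2$ of M.-J.~Bertin, who found its
transcendental lattice, and it occurs in another model in the work of
J.~Stienstra and F.~Beukers \cite{stienstrabeukers}; see the introduction of
\cite{BL1}. It has an elliptic fibration with reducible fibres
$I_{12},I_6,I_2,I_2$ and Mordell--Weil group $\Z/6\Z$, and another with
$I_8,I_8,I_4,I_2$ and $\Z/8\Z$. Either one leads to the Theorem, once the
singular fibres and the group of sections have been determined and the
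isometry class has been deduced from the discriminant.

Our trees also have an elliptic interpretation. Adding $L_{+-*}$ to $\Gamma$
gives the diagram $\widetilde E_8$, and the corresponding fibration has
$V_{+-+}$ as a section. Deleting this section cuts $T_{2,4,8}$ into
$\widetilde E_7$ and $A_3$, and it cuts $T_{3,3,7}$ into $\widetilde E_6$ and
$A_3$. Fibrations with these fibre types are known from the work of
M.~Sch\"utt \cite{schuett} and from the classifications of Bertin and
O.~Lecacheux \cite{BL1}, \cite{BL2}. Because the curves can be located
directly on $\BS_s$, the fibrations never have to be constructed.

\end{document}
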